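\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\uinit}{u_{\rm init}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Error estimates without exponential constants through topological changes for the Allen--Cahn type equations}
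\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structure-preserving schemes for the Allen--Cahn equation are designed for long simulations of coarsening, but their standard error bounds grow exponentially in time. Bounds that are polynomial in the inverse interface width $\eps^{-1}$ have relied on a spectral estimate, which is known for smooth interfaces and has to be assumed or computed once the topology changes. In this paper, we prove polynomial bounds with no hypothesis on the evolution, in every dimension. We show that any approximation with residual $\rho$ is enclosed at time $t$, up to $O(\rho)$, between two exact solutions whose initial data are shifted by $O(\rho t)$. The constants are independent of $t$ and $\eps$. Consequently, the error averaged over a one-parameter shift of the initial data grows at most linearly in time, and outside a small set of shifts the maximum-norm error is polynomial in the final time and $\eps^{-1}$. For mean convex initial interfaces nothing needs to be excluded, and the error is $O(\eps^{-3}\rho)$ uniformly for all time. We prove that these results hold with $\rho=\tau^p+h^2/\eps^2$ for the stabilized exponential-SAV schemes and for exponential Runge--Kutta schemes of any order $p$. Two examples show that the linear growth is optimal and that exceptional data do occur.

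\medskip
\noindent\textbf{Keywords} Allen--Cahn equation $\cdot$ long-time error estimate $\cdot$ topological change $\cdot$ comparison principle $\cdot$ exponential scalar auxiliary variable

\noindent\textbf{Mathematics Subject Classification} 35K57 $\cdot$ 35B51 $\cdot$ 65M12 $\cdot$ 65M15
\end{abstract}

\section{Introduction}

We study the numerical solution of the equation
\begin{equation}\label{AC}
u_t=\eps^2\Delta u+f(u),\quad t>0,\ \bx\in\Omega=(0,1)^d,
\end{equation}
with periodic boundary conditions and $u(0,\cdot)=\uinit$. Here $d\ge1$, and $\eps\in(0,1]$ is the interface width. The function $f=-F'$ is smooth near an interval $J=[-\beta,\beta]$ and is bistable:
\begin{equation}\label{bistable}
\text{the zeros of $f$ in $J$ are $-\beta<\alpha<\beta$,}\qquad f'(\pm\beta)<0<f'(\alpha).
\end{equation}
This covers the double-well case $f(u)=u-u^3$ and the Flory--Huggins potential. Solutions of \eqref{AC} dissipate the energy $\int_\Omega(\frac{\eps^2}{2}|\nabla u|^2+F(u))\dd\bx$. They also obey the \emph{maximum bound principle} (MBP), that is, they stay in $J$ if they start there. When the two wells have equal depth, the interfaces between the phases move by mean curvature on the time scale $\eps^{-2}$ \cite{ESS}. Coarsening takes place on this scale, through the pinching, merging and disappearance of interfaces.

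Many schemes that inherit the MBP and an energy law have been designed for such simulations. They include stabilized semi-implicit schemes \cite{TY}, exponential time differencing Runge--Kutta (ETDRK) schemes \cite{DJLQ,QWZZ}, and variants of the scalar auxiliary variable (SAV) method \cite{SXY}, in particular the stabilized exponential-SAV (sESAV) schemes of Ju, Li and Qiao \cite{JLQ}; see \cite{HJL} for a recent development. The usual error analysis uses Gronwall's inequality, and so produces a factor at least as large as $\e^{CT}$ on $[0,T]$. For $T\sim\eps^{-2}$, such a bound gives no information at any practical resolution.

The established way around this factor is due to Feng and Prohl \cite{FP}. It uses the spectral estimate of Chen \cite{Chen} and de Mottoni and Schatzman \cite{dMS} for the linearized operator and gives constants polynomial in $\eps^{-1}$; see \cite{AL,KNS,LQTW} for further work on the dependence on $\eps$. The spectral estimate holds while the interface is smooth, and it fails at topological changes. Bartels, M\"uller and Ortner \cite{BMO} showed that polynomial bounds persist if the time integral of the positive part of the principal eigenvalue is $O(|\ln\eps|)$, and they gave evidence that typical singularities behave in this way. In their results and in \cite{BM,CGP}, this property is a hypothesis on the solution or is monitored during the computation. Nochetto and Verdi \cite{NV} proved convergence past singularities for a double obstacle scheme, with the limiting geometric flow as the reference solution. For equations driven by noise, polynomial bounds on the error in law are available \cite{JPW}. To our knowledge, no polynomial a priori bound for \eqref{AC} through topological changes has been derived from assumptions on the initial data alone.

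The purpose of this paper is to prove such bounds. We embed the initial value in an increasing family, for instance $\uinit^a=\beta\tanh(z+a)$ with $a\in\R$, where $z$ is any smooth function that varies on a scale no finer than $\eps$. Both disordered data and data with developed interfaces have this form. Let $u^a$ be the exact solution, and let $u^{n,a}$ be computed by an sESAV or ETDRK scheme of order $p$ with time step $\tau$ and mesh size $h$. With $\rho=\tau^p+h^2/\eps^2$, we prove for all $a$ and all $n$ that
\begin{equation}\label{intro}
u^{a-C\rho t_n}(t_n)-C\rho\ \le\ u^{n,a}\ \le\ u^{a+C\rho t_n}(t_n)+C\rho .
\end{equation}
Neither $C$ nor the smallness required of $\rho$ depends on $\eps$ or on the time. We then obtain three error estimates.
\begin{itemize}
\item If $a$ is random with a bounded density, the expected error at each mesh point is at most $C(1+t_n)\rho$.
\item If $a$ lies outside a set of measure $\delta$, the maximum-norm error on $[0,T]$ is at most $C(1+T+\delta^{-1}\eps^{-d}T^2)\rho$. The set does not depend on the scheme, $\tau$ or $h$.
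\item If the wells have equal depth and the initial interface is strictly mean convex, the maximum-norm error is at most $C\eps^{-3}\rho$ for all time, with no exceptional set.
\end{itemize}
The same statements hold for any other method whose residual is bounded by $\rho$ in the maximum norm. The method need not be monotone.

The main new ingredient is Lemma \ref{lem_key}, a pointwise lower bound for a positive solution of the linearized equation which never deteriorates. It shows that an error committed at any later time can be dominated by a comparable change of the initial data. Several ideas surrounding it are classical. Barriers made of a drifting shift and a small constant were introduced by Fife and McLeod \cite{FM} for travelling waves, and Lemma \ref{lem_key} is what makes them work around an arbitrary solution. Comparing $|\nabla u|$ with a function of $u$ by the maximum principle goes back to Modica \cite{Mod} and Ilmanen \cite{Ilm}. Averaging over an ordered family is a quantitative version of the observation that almost every level set of the level set flow \cite{ES} does not fatten.

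The paper is arranged as follows. Section \ref{sec_schemes} fixes the notation and recalls the schemes. Section \ref{sec_stab} proves the enclosure and the error bounds for general approximate solutions, and Section \ref{sec_err} applies them to the fully discrete schemes. Section \ref{sec_ex} gives two examples on sharpness, and Section \ref{sec_concl} concludes.

\section{Spatial discretization and schemes for time integration}\label{sec_schemes}

Fix a stabilizing constant $\kp\ge\|f'\|_{C(J)}$. We modify $f$ outside a neighborhood of $J$ so that it is smooth on $\R$ and $f(\xi)=-\kp\xi$ for large $|\xi|$. Then
\[
N(\xi):=f(\xi)+\kp\xi\ \text{ is bounded},\qquad M_1:=\sup_\R|f'|<\infty,\qquad M_2:=\sup_\R|f''|<\infty .
\]
The modification does not affect solutions with values in $J$; for the schemes, see Remark \ref{rmk_mod}.

\subsection{Spatial discretization and initial data}

For $h>0$ with $1/h$ an integer, let $\Omega_h$ be the uniform periodic mesh of size $h$. Let $T_i$ be the shift by $h$ in the $i$th direction, and put
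\[
D_i=h^{-1}(T_i-I),\qquad \nabla_h=(D_1,\dots,D_d),\qquad \Delta_h=\sum_{i=1}^dT_i^{-1}D_i^2 .
\]
We write $\ip{v}{w}=h^d\sum_{\Omega_h}vw$ and $\|v\|=\ip vv^{1/2}$, and $\|\cdot\|_\infty$ is the maximum norm. Functions on $\Omega$ are restricted to the mesh without change of notation. It is convenient to allow $h=0$, in which case $\Omega_0$ is the torus, $D_i=\partial_i$ and $\Delta_0=\Delta$. For $h\ge0$, set
\[
A_h=\eps^2\Delta_h,\qquad S_h(t)=\e^{tA_h},\qquad |v|_k=\max_{|\bm j|\le k}\eps^{|\bm j|}\|D^{\bm j}v\|_\infty .
\]
Clearly $|A_hv|_k\le d|v|_{k+2}$, and restriction to a mesh does not increase $|\cdot|_k$. Products, and compositions with a fixed smooth function $G$, preserve boundedness in $|\cdot|_k$ uniformly in $h$ and $\eps$. For $h>0$ this follows by induction on $k$ from
\[
D_i(vw)=(D_iv)T_iw+vD_iw,\qquad D_iG(v)=D_iv\int_0^1G'\big((1-\theta)v+\theta T_iv\big)\dd\theta .
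\]

We call a function on $[0,T]\times\Omega_h$ \emph{regular} if it is continuous, has a left time derivative for $t>0$, and, when $h=0$, is $C^2$ in $\bx$. Time derivatives of regular functions are taken from the left.

\begin{lemma}\label{lem_max}
Let $y$ be regular with $y(0)\le0$, and let $c\in\R$. If $y_t-A_hy\le cy$ wherever $y>0$, then $y\le0$.
\end{lemma}

\begin{proof}
At a positive maximum of $\e^{-(c+1)t}y$ we would have $t>0$, $y_t\ge(c+1)y$ and $A_hy\le0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem_smooth}
For $h\ge0$, $k\ge0$ and $t>0$, we have
\begin{equation}\label{smoothing}
|S_h(t)v|_k\le|v|_k,\qquad |S_h(t)v|_{k+1}\le(1+t^{-1/2})|v|_k .
\end{equation}
If $y_t=(A_h-\kp)y+r$, then, with $C$ depending only on $\kp$,
\begin{equation}\label{duhamel}
\sup_t|y(t)|_{k+1}\le|y(0)|_{k+1}+C\sup_t|r(t)|_k .
\end{equation}
If $y_t=A_hy+f(y)$ and $k\ge1$, then $\sup_{t\ge0}|y(t)|_k$ is bounded in terms of $|y(0)|_k$, uniformly in $h$ and $\eps$.
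\end{lemma}

\begin{proof}
The operator $S_h(t)$ is a contraction in the maximum norm and commutes with $D_i$. For \eqref{smoothing} it is therefore enough to show that $\|\eps D_iS_h(t)\|_\infty\le t^{-1/2}$. For $h=0$ this is the usual heat kernel bound. For $h>0$, put $\nu=t\eps^2/h^2$. Then $S_h(t)$ is the product of the commuting contractions $\e^{\nu(T_i^{\pm1}-I)}$. With the Poisson weights $\pi_j=\e^{-\nu}\nu^j/j!$,
\[
(T_i-I)\e^{\nu(T_i-I)}=\sum_{j\ge0}\pi_j\Big(\frac j\nu-1\Big)T_i^j,\qquad \sum_{j\ge0}\pi_j\Big|\frac j\nu-1\Big|\le\nu^{-1/2},
\]
by the Cauchy--Schwarz inequality. This proves \eqref{smoothing}. Duhamel's formula gives \eqref{duhamel} with $C=\int_0^\infty\e^{-\kp t}(1+t^{-1/2})\dd t$. The last claim follows from \eqref{duhamel} with $r=N(y)$ by induction on $k$, starting from the boundedness of $N$.
\end{proof}

Next we describe the initial data. Fix a smooth profile $Q:\R\to(-\beta,\beta)$ such that
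\begin{equation}\label{Q}
\text{all derivatives of $Q$ are bounded, and } Q'\ge c_Q(\beta^2-Q^2)\text{ for some }c_Q>0 .
\end{equation}
One choice is $Q=\beta\tanh$. One can also choose $Q$ equal to the identity on a given compact subinterval of $(-\beta,\beta)$. Let $z$ be a smooth periodic function, possibly depending on $\eps$, and consider
\begin{equation}\label{data}
\uinit^a=Q(z+a),\quad a\in\R,\qquad\text{where}\quad \eps^{|\bm j|}\|\partial^{\bm j}z\|_\infty\le K\ \text{ for } 1\le|\bm j|\le k_0 .
\end{equation}
We take $k_0=4$ in Section \ref{sec_stab}, and $k_0=\max\{4,2p\}$ for a scheme of order $p$. No bound on $z$ itself is required. Two cases are typical:
\begin{itemize}
\item $z$ is a bounded trigonometric polynomial of degree $O(\eps^{-1})$, as in spinodal decomposition;
\item $z=\psi/\eps$ for a fixed smooth $\psi$, so that $\uinit^a$ has an interface along $\{\psi=-\eps a\}$.
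\end{itemize}

Throughout, $C$ and $c$ denote positive constants that depend only on $d$, $f$, $\kp$, $Q$, $K$ and the order and nodes of the scheme. \emph{They never depend on $\eps$, $\tau$, $h$, $a$ or the time.}

The solution $u^a$ of \eqref{AC} with initial value $\uinit^a$ is smooth in $(a,t,\bx)$ and takes values in $J$. Since $|\uinit^a|_{k_0}\le C$, Lemma \ref{lem_smooth} gives $|u^a(t)|_4\le C$. Hence, for all $a$ and $t$,
\begin{equation}\label{consist}
\|u^a_t(t)\|_\infty\le C,\qquad \|\eps^2(\Delta-\Delta_h)u^a(t)\|_\infty\le C_1h^2/\eps^2 .
\end{equation}

\subsection{Stabilized exponential-SAV schemes}

Let $h>0$ and $t_n=n\tau$. Define
\[
P(v)=\ip{F(v)}1,\qquad E_h(v)=\frac{\eps^2}2\|\nabla_hv\|^2+P(v),\qquad g(v,s)=\e^{s-P(v)},
\]
and write $g_n=g(u^n,s^n)$ and $\zeta^n=u^{n+1}-u^n$. Both schemes of \cite{JLQ} start from $s^0=P(u^0)$. The sESAV1 scheme is
\begin{equation}\label{sav1}
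\frac{\zeta^n}\tau=A_hu^{n+1}+g_nf(u^n)-\kp g_n\zeta^n,\qquad s^{n+1}=s^n-g_n\ip{f(u^n)}{\zeta^n}.
\end{equation}
In the sESAV2 scheme, one step of \eqref{sav1} of size $\tau/2$ from $(u^n,s^n)$ gives a predictor $(\hat u^n,\hat s^n)$. With $\hat g_n=g(\hat u^n,\hat s^n)$ and $u^{n+\frac12}=\frac12(u^n+u^{n+1})$, one then solves
\begin{equation}\label{sav2}
\frac{\zeta^n}\tau=A_hu^{n+\frac12}+\hat g_nb^n,\qquad s^{n+1}=s^n-\hat g_n\ip{b^n}{\zeta^n},\qquad b^n=f(\hat u^n)-\kp(u^{n+\frac12}-\hat u^n).
\end{equation}
The modified energy is $\cE^n=\frac{\eps^2}2\|\nabla_hu^n\|^2+s^n$. We use the following known properties.

\begin{proposition}[{\cite[Section 3]{JLQ}}]\label{prop_JLQ}
Let $\|u^0\|_\infty\le\beta$ and $G^*=\exp\{E_h(u^0)-\min_JF\}$. For sESAV2, assume also that $\kp G^*\tau\le1$ and
\begin{equation}\label{CFL}
\tau\le\frac{h^2}{2d\eps^2}.
\end{equation}
Then both schemes satisfy, for all $n$,
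\[
\|u^n\|_\infty\le\beta,\qquad 0<g_n\le G^*,\qquad \cE^{n+1}-\cE^n\le-\tau^{-1}\|\zeta^n\|^2 .
\]
For sESAV2, moreover, $\|\hat u^n\|_\infty\le\beta$ and $0<\hat g_n\le G^*$.
\end{proposition}

The proofs in \cite{JLQ} are written for $d=2$. The dimension enters only where the matrix $(2/\tau-\kp\hat g_n)I+A_h$ must have nonnegative entries. Its diagonal entries are $2/\tau-\kp\hat g_n-2d\eps^2/h^2$, so this is ensured by the conditions above, which are somewhat stronger than the one stated there. For the data \eqref{data} we have $|E_h(u^0)|\le C$, and thus $G^*\le C$.

\subsection{Exponential Runge--Kutta schemes}

We use the ETDRK$p$ schemes in the iterative form of \cite{DJLQ,QWZZ}, without rescaling or cut-off. For $0\le j\le p-1$, fix $j+1$ distinct nodes in $[0,1]$. Let $\Pi_j$ be interpolation in time by polynomials of degree $j$ at these nodes, scaled to $[0,\tau]$. Given $u^n$, put $w_0\equiv u^n$ and solve the linear problems
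\begin{equation}\label{etd}
\partial_tw_{j+1}=(A_h-\kp)w_{j+1}+\Pi_jN(w_j)\ \text{ on }[0,\tau],\qquad w_{j+1}(0)=u^n,
\end{equation}
for $j=0,\dots,p-1$. Then $u^{n+1}=w_p(\tau)$. The usual ETD1 and ETDRK2 schemes are obtained for $p=1$ and for $p=2$ with the nodes $0$ and $1$.

\section{New long-time stability estimates}\label{sec_stab}

This section does not refer to any particular scheme. Its arguments rest on the function
\[
\phi(\xi)=\frac{f(\xi)}{\xi-\alpha}.
\]
By \eqref{bistable}, $\phi$ is smooth, positive on $(-\beta,\beta)$, and has simple zeros at $\pm\beta$. It is therefore comparable to $\beta^2-\xi^2$ on $J$. Differentiating $f=(\xi-\alpha)\phi$ gives
\begin{equation}\label{identity}
\phi'f-f'\phi=-\phi^2 .
\end{equation}
Since $f'<0$ near $\pm\beta$ and $\phi>0$ in between, there are constants $\mu,\lambda,m>0$ such that
\begin{equation}\label{struct}
f'\le-\mu+\lambda\phi,\qquad -\phi''\le m^2\qquad\text{on }J .
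\end{equation}
In the double-well case, $\phi=1-\xi^2$, and one may take $\mu=2$, $\lambda=3$ and $m=\sqrt2$.

\subsection{A lower bound for the linearized equation}

Let $u$ be a smooth solution of \eqref{AC} with values in $J$, and let
\[
\cL W=W_t-\eps^2\Delta W-f'(u)W .
\]

\begin{lemma}[Nondegeneracy]\label{lem_key}
Let $W$ be a smooth periodic solution of $\cL W=0$. If the inequality
\begin{equation}\label{cone}
W\ge\max\{m\eps|\nabla u|,\ \phi(u)\}
\end{equation}
holds at $t=0$, then it holds for all $t\ge0$.
\end{lemma}

\begin{proof}
For every unit vector $\bm n$, the function $y=m\eps\,\bm n\cdot\nabla u-W$ satisfies $\cL y=0$ and $y(0)\le0$. By Lemma \ref{lem_max}, $W\ge m\eps|\nabla u|\ge0$ for all $t$. Using \eqref{AC}, \eqref{identity} and \eqref{struct}, we then obtain
\[
\cL\phi(u)=\phi'(u)f(u)-f'(u)\phi(u)-\phi''(u)\eps^2|\nabla u|^2\le-\phi(u)^2+W^2 .
\]
Now let $y=\phi(u)-W$. Wherever $y>0$ we have $\phi(u)>W\ge0$, so $\cL y<0$ and $y_t-\eps^2\Delta y\le M_1y$. Lemma \ref{lem_max} gives $y\le0$.
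\end{proof}

\begin{remark}
The bound $W\ge m\eps|\nabla u|$ alone would not be enough, because $\nabla u$ vanishes inside the transition layer when the topology changes. The second bound keeps $W$ away from zero throughout the layer, whatever its geometry. For the planar double-well front $u=\tanh(x_1/(\sqrt2\eps))$ in $\R^d$ and $W=1-u^2$, both bounds are equalities.
\end{remark}

A single such solution controls perturbations introduced at every later time.

\begin{corollary}\label{cor_prop}
Let $W$ be as in Lemma \ref{lem_key}, and let $t_*\ge0$. If $\cL y=0$ for $t\ge t_*$ and $\|y(t_*)\|_\infty\le1$, then $|y|\le1+\frac\lambda\mu W$ for $t\ge t_*$.
\end{corollary}

\begin{proof}
Let $Y=\e^{-\mu(t-t_*)}+\frac\lambda\mu(1-\e^{-\mu(t-t_*)})W$. Then $Y(t_*)=1$, and
\[
\cL Y=\e^{-\mu(t-t_*)}\big(-\mu-f'(u)+\lambda W\big)\ge0
\]
by \eqref{struct} and \eqref{cone}. Apply Lemma \ref{lem_max} to $\pm y-Y$.
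\end{proof}

We now return to the family \eqref{data}. By \eqref{Q} and \eqref{data}, there is a constant $B$, depending only on $d$, $f$, $Q$ and $K$, such that
\begin{equation}\label{B}
\max\{m\eps|\nabla\uinit^a|,\ \phi(\uinit^a)\}\le BQ'(z+a).
\end{equation}
Hence Lemma \ref{lem_key} applies to $u=u^a$ and $W=B\partial_au^a$, and yields
\begin{equation}\label{nondeg}
B\,\partial_au^a\ge\phi(u^a)\ge0\qquad\text{for all } a\in\R,\ t\ge0 .
\end{equation}

\subsection{Enclosure of approximate solutions}

The residual of a regular function $v$ on $[0,T]\times\Omega_h$ is $\cR_hv=v_t-A_hv-f(v)$.

\begin{definition}\label{def_approx}
Let $h\ge0$ and $\rho>0$. A regular function $v$ on $[0,T]\times\Omega_h$ is a \emph{$\rho$-approximation} of $u^a$ on $[0,T]$ if
\[
\|v(0)-\uinit^a\|_\infty\le\rho,\qquad \sup_{0<t\le T}\|\cR_hv(t)\|_\infty\le\rho,\qquad h^2/\eps^2\le\rho .
\]
\end{definition}

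\begin{lemma}\label{lem_barrier}
Let $U$ and $v$ be regular, let $U$ take values in $J$, and let $0<q\le\mu/M_2$. Fix one of the two signs. If
\[
\pm(\cR_hU-\cR_hv)\ge\lambda q\,\phi(U)-\frac{\mu q}2\qquad\text{and}\qquad \pm(v(0)-U(0))\le q,
\]
then $\pm(v-U)\le q$ on $[0,T]\times\Omega_h$.
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{struct},
\[
\pm\big(f(U\pm q)-f(U)\big)\le qf'(U)+\frac{M_2q^2}2\le\lambda q\,\phi(U)-\frac{\mu q}2 .
\]
Therefore $y=\pm(v-U)-q$ satisfies
\[
y_t-A_hy=\mp(\cR_hU-\cR_hv)\pm\big(f(U\pm q)-f(U)\big)\pm\big(f(v)-f(U\pm q)\big)\le M_1|y| ,
\]
and Lemma \ref{lem_max} gives $y\le0$.
\end{proof}

\begin{theorem}[Enclosure by exact solutions]\label{thm_encl}
There are constants $\rho_0,C>0$ such that, for all $a\in\R$, $T>0$ and $\rho\le\rho_0$, every $\rho$-approximation $v$ of $u^a$ on $[0,T]$ satisfies
\begin{equation}\label{encl}
u^{a-C\rho t}(t,\bx)-C\rho\le v(t,\bx)\le u^{a+C\rho t}(t,\bx)+C\rho,\qquad (t,\bx)\in[0,T]\times\Omega_h .
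\end{equation}
\end{theorem}

\begin{proof}
With $C_1$ from \eqref{consist}, set
\begin{equation}\label{q}
q=\max\{1,\ 4(1+C_1)/\mu\}\,\rho,
\end{equation}
and choose $\rho_0$ so that $q\le\mu/M_2$. Let $U_\pm(t,\bx)=u^{a\pm\lambda Bqt}(t,\bx)$. By the chain rule,
\[
\cR_hU_\pm=\big(\pm\lambda Bq\,\partial_bu^b+\eps^2(\Delta-\Delta_h)u^b\big)\Big|_{b=a\pm\lambda Bqt}.
\]
From \eqref{nondeg}, \eqref{consist} and \eqref{q}, it follows that
\[
\pm(\cR_hU_\pm-\cR_hv)\ge\lambda q\,\phi(U_\pm)-(1+C_1)\rho\ge\lambda q\,\phi(U_\pm)-\frac{\mu q}4 .
\]
Since $U_\pm(0)=\uinit^a$, Lemma \ref{lem_barrier} gives $U_--q\le v\le U_++q$. As $u^a$ is nondecreasing in $a$, this implies \eqref{encl}.
\end{proof}

\subsection{Error estimates for generic initial data}

By Theorem \ref{thm_encl} and the monotonicity in $a$,
\begin{equation}\label{gap}
|v(t)-u^a(t)|\le C\rho+u^{a+\chi}(t)-u^{a-\chi}(t),\qquad \chi=C\rho t .
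\end{equation}
A bounded monotone function of $a$ can be steep only on a small set. This fact will take the place of Gronwall's inequality.

\begin{theorem}[Linear growth of the mean error]\label{thm_mean}
Let $a$ be a random variable whose density is bounded by $\Lambda$, and let $\rho\le\rho_0$. Suppose that $v^a$ is a $\rho$-approximation of $u^a$ on $[0,T]$, defined on a fixed $\Omega_h$ and measurable in $a$. Then
\[
\mathbb E\,|v^a(t,\bx)-u^a(t,\bx)|\le C(1+\Lambda t)\rho,\qquad (t,\bx)\in[0,T]\times\Omega_h .
\]
\end{theorem}

\begin{proof}
By Fubini's theorem and the MBP,
\[
\int_\R\big(u^{a+\chi}-u^{a-\chi}\big)(t,\bx)\dd a=2\chi\int_\R\partial_au^a(t,\bx)\dd a\le4\beta\chi .
\]
Taking expectations in \eqref{gap} gives the result.
\end{proof}

By conditioning, the theorem also applies when $z$ is random, provided that \eqref{data} holds and the conditional density of $a$ given $z$ is at most $\Lambda$.

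\begin{theorem}[Polynomial bound in the maximum norm]\label{thm_max}
Let $T>0$ and $\delta>0$. There is a set $\cZ\subset\R$ of Lebesgue measure at most $\delta$, determined by $T$, $\delta$ and the exact solutions $\{u^a\}$ alone, with the following property. If $a\notin\cZ$ and $\rho\le\rho_0$, then every $\rho$-approximation $v$ of $u^a$ on $[0,T]$ satisfies
\[
\max_{0\le t\le T}\|v(t)-u^a(t)\|_\infty\le C\Big(1+T+\frac{T^2}{\delta\eps^d}\Big)\rho .
\]
\end{theorem}

\begin{proof}
The function $H(a)=\int_0^T\int_\Omega u^a\dd\bx\dd t$ is smooth and nondecreasing, and $\int_\R H'\dd a\le2\beta T$. Define
\[
\cZ=\Big\{a\in\R:\ \sup_{\chi>0}\frac{H(a+\chi)-H(a-\chi)}{2\chi}>\frac{4\beta T}\delta\Big\}.
\]
The supremum is the Hardy--Littlewood maximal function of $H'$. The weak type $(1,1)$ inequality on $\R$ holds with constant $2$, so $|\cZ|\le\delta$.

Let $a\notin\cZ$ and $\chi>0$, and put $y=u^{a+\chi}-u^{a-\chi}\ge0$. Since $y_t-\eps^2\Delta y\le M_1y$, we have
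\begin{equation}\label{subheat}
y(t)\le\e^{M_1r}S_0(r)y(t-r),\qquad 0\le r\le t .
\end{equation}
For $t\le1$, the choice $r=t$ gives $\|y(t)\|_\infty\le C\chi$. For $1\le t\le T$, we integrate \eqref{subheat} over $r\in[\frac12,1]$. For these $r$ the periodic kernel of $S_0(r)$ is bounded by $C\eps^{-d}$, so
\[
\|y(t)\|_\infty\le C\eps^{-d}\int_0^T\!\!\int_\Omega y\dd\bx\dd t=C\eps^{-d}\big(H(a+\chi)-H(a-\chi)\big).
\]
In both cases,
\begin{equation}\label{lip}
\|u^{a+\chi}(t)-u^{a-\chi}(t)\|_\infty\le C\Big(1+\frac T{\delta\eps^d}\Big)\chi,\qquad 0\le t\le T .
\end{equation}
Inserting this into \eqref{gap} completes the proof.
\end{proof}

\begin{remark}
Dividing \eqref{lip} by $\chi$ and letting $\chi\to0$ gives a bound for $\partial_au^a$. By Corollary \ref{cor_prop}, for $a\notin\cZ$ the solution operator of the linearized equation between \emph{any} two times in $[0,T]$ has maximum norm at most $C(1+T\delta^{-1}\eps^{-d})$. The eigenvalue hypothesis of \cite{BMO} serves to bound the same operator polynomially in $L^2$. We neither use nor prove that hypothesis.
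\end{remark}

\begin{remark}
Let $z=\psi/\eps$ and $b=\eps a$, so that the initial interface is the level set $\{\psi=-b\}$, and consider the coarsening time scale $T=O(\eps^{-2})$. If $b$ has a bounded density, then $\Lambda=O(\eps)$ and the mean error is $O(\eps^{-1}\rho)$. Outside a set of levels $b$ of measure $\delta_0\le1$, the maximum-norm error is $O(\delta_0^{-1}\eps^{-d-3}\rho)$. Now take $\eps=1/j$ and $\delta_0=j^{-2}$. By the Borel--Cantelli lemma, for almost every level set of $\psi$ the maximum-norm error is $O(\eps^{-d-5}\rho)$ for all large $j$.
\end{remark}

\subsection{Error estimates for mean convex interfaces}

In this subsection we assume that $F(-\beta)=F(\beta)$, and we take for $Q$ the standing wave
\[
Q'=\sqrt{2(F(Q)-F(\beta))},\qquad Q(0)=\alpha,
\]
which satisfies $Q''+f(Q)=0$. By \eqref{bistable}, $F(\xi)-F(\beta)$ is comparable to $(\beta^2-\xi^2)^2$ on $J$. Hence \eqref{Q} holds, and $Q'(\xi)+|Q''(\xi)|\le C\e^{-c|\xi|}$. Let $\psi$ be a smooth periodic function, independent of $\eps$, such that
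\begin{equation}\label{mc}
\Gamma=\{\psi=0\}\ne\emptyset,\qquad |\nabla\psi|=1\ \text{ and }\ \Delta\psi>0\ \text{ near }\Gamma .
\end{equation}
The boundary of any smooth strictly mean convex region can be written in this way. It may have several components and any topology, and its evolution may develop neck pinches. The constants below may also depend on $\psi$.

\begin{theorem}[Uniform-in-time bound]\label{thm_mc}
Assume \eqref{mc}, and let $u$ solve \eqref{AC} with $\uinit=Q(\psi/\eps)$. There is $\eps_0>0$ such that, for all $\eps\le\eps_0$, $\rho\le\rho_0$ and $T>0$, every $\rho$-approximation $v$ of $u$ on $[0,T]$ satisfies
\[
\max_{0\le t\le T}\|v(t)-u(t)\|_\infty\le C\eps^{-3}\rho .
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm_encl} shows that $v$ is bounded. We may therefore assume that $\rho\le c\eps^3$ with $c$ as small as we wish.

We first bound $u_t$ from below. At the initial time,
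\[
u_t(0)=\eps Q'(\psi/\eps)\Delta\psi+Q''(\psi/\eps)(|\nabla\psi|^2-1).
\]
By \eqref{mc}, there is a fixed $r>0$ such that $u_t(0)\ge c\eps Q'(\psi/\eps)$ on $\{|\psi|\le r\}$. Elsewhere $Q'(\psi/\eps)$ and $Q''(\psi/\eps)$ are $O(\e^{-c/\eps})$. In view of \eqref{B}, there are numbers $\sigma=c\eps$ and $\gamma=C\e^{-c/\eps}$ such that
\[
u_t(0)+\gamma\ge2\sigma\max\{m\eps|\nabla\uinit|,\ \phi(\uinit)\}.
\]
Choose $\eps_0$ so that $4\lambda\gamma\le\mu\sigma$. Let $Y$ solve $\cL Y=0$ with $Y(0)=1$. Then $W=(u_t+\gamma Y)/(2\sigma)$ satisfies the hypotheses of Lemma \ref{lem_key}, and Corollary \ref{cor_prop} gives $\gamma Y\le\gamma+\gamma\frac\lambda\mu W\le\gamma+\sigma W$. Consequently,
\begin{equation}\label{speed}
u_t+\gamma\ge\sigma W\ge\sigma\max\{m\eps|\nabla u|,\ \phi(u)\}\qquad\text{for all }t\ge0 .
\end{equation}

Next we use time shifts as barriers. Take $q$ from \eqref{q} and put $\theta=\lambda q/\sigma$. Then $\theta\le1$ by our assumption on $\rho$. For $U_\pm(t)=u((1\pm\theta)t)$, the estimates \eqref{consist} and \eqref{speed} give
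\[
\pm(\cR_hU_\pm-\cR_hv)\ge\theta u_t((1\pm\theta)t)-(1+C_1)\rho\ge\lambda q\,\phi(U_\pm)-\theta\gamma-\frac{\mu q}4 .
\]
Since $\theta\gamma\le\mu q/4$, Lemma \ref{lem_barrier} yields $U_--q\le v\le U_++q$. As $u_t$ is bounded,
\begin{equation}\label{finite}
\|v(t)-u(t)\|_\infty\le q+C\theta t\le C(1+t/\eps)\rho .
\end{equation}

We now show that the interface has disappeared at the time $T_*=\sqrt d/(\sigma m\eps)\le C\eps^{-2}$. Choose $\eta>0$ with $f'\le-\mu/2$ on $[\beta-2\eta,\beta+\eta]$, and fix a point $\bx_0$ with $\psi(\bx_0)>0$. Any $\bx\in\Omega$ can be reached from $\bx_0$ in time $T_*$ along a segment $X(t)$ with $|X'|\le\sigma m\eps$. By \eqref{speed}, $\frac{\rm d}{{\rm d}t}u(t,X(t))\ge-\gamma$. After decreasing $\eps_0$, we thus have
\[
u(T_*,\bx)\ge Q(\psi(\bx_0)/\eps)-\gamma T_*\ge\beta-\eta .
\]
Since $f(\beta-\eta)>0$, Lemma \ref{lem_max} shows that $\beta-\eta\le u\le\beta$ for all $t\ge T_*$.

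By \eqref{finite}, the error for $t\le\min\{T,T_*\}$ is at most $\omega=C\eps^{-3}\rho$, and we may assume that $q\le\omega\le\eta$. For $t\ge T_*$, the functions $y=\pm(v-u)-\omega$ satisfy
\[
y_t-A_hy\le(1+C_1)\rho\pm\big(f(u\pm\omega)-f(u)\big)+M_1|y|\le\frac{\mu q}4-\frac{\mu\omega}2+M_1|y|\le M_1|y| .
\]
By Lemma \ref{lem_max}, the error remains at most $\omega$.
\end{proof}

\section{Error estimates for the fully discrete schemes}\label{sec_err}

It remains to bound the residuals of the schemes uniformly in time and in $\eps$. Throughout this section, $u^0=\uinit^a$ on $\Omega_h$.

\subsection{Residual of the sESAV schemes}

We first need to know that the coefficient $g_n$ stays close to one. The lower bound for $g_n$ obtained in \cite{JLQ} is doubly exponentially small in $T/\eps^2$. The improvement comes from the following observation. The equation $s_t=-g(u,s)\ip{f(u)}{u_t}$ for the auxiliary variable has the first integral $\e^{-s}-\e^{-P(u)}$, and the energy dissipation controls the total drift of this quantity in the schemes.

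\begin{lemma}\label{lem_g}
There is $\tau_0>0$ such that, for $\tau\le\tau_0$, the sESAV1 scheme, and the sESAV2 scheme under \eqref{CFL}, satisfy
\[
|g_n-1|+|\cE^n-E_h(u^n)|\le C\tau\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Take $\tau_0\le1$ so small that Proposition \ref{prop_JLQ} applies. We claim that
\begin{equation}\label{sinc}
s^{n+1}-s^n=-g_n\ip{f(u^n)}{\zeta^n}+O(\|\zeta^n\|^2).
\end{equation}
For sESAV1 this holds with no remainder. For sESAV2, let $\hat\zeta^n=\hat u^n-u^n$. Both $|\hat s^n-s^n|$ and $|P(\hat u^n)-P(u^n)|$ are at most $C\|\hat\zeta^n\|$. Since $g_n,\hat g_n\le G^*$, it follows that
\begin{equation}\label{ghat}
|\hat g_n-g_n|\le C\|\hat\zeta^n\|,\qquad \|\hat g_nb^n-g_nf(u^n)\|\le C(\|\zeta^n\|+\|\hat\zeta^n\|).
\end{equation}
Subtracting the equation for $\hat u^n$ from \eqref{sav2} gives
\[
\Big(\frac1\tau-\frac12A_h\Big)(\zeta^n-2\hat\zeta^n)=\hat g_nb^n-g_nf(u^n)+\kp g_n\hat\zeta^n .
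\]
As $A_h$ is negative semi-definite, $\|\zeta^n-2\hat\zeta^n\|\le C\tau(\|\zeta^n\|+\|\hat\zeta^n\|)$. When $C\tau\le\frac12$, this implies $\|\hat\zeta^n\|\le\|\zeta^n\|$. Then \eqref{sinc} follows from \eqref{sav2} and \eqref{ghat}.

We proceed by induction, starting from $g_0=1$. Suppose that $g_j\ge\frac12$ for $j\le n$. Then $|s^j|=|P(u^j)+\ln g_j|\le C$ for $j\le n$, and $|s^{n+1}|\le C$ by \eqref{sinc} and the MBP. Taylor's formula, \eqref{sinc} and the identity $\e^{-s^j}g_j=\e^{-P(u^j)}$ give, for $j\le n$,
\begin{align*}
\e^{-s^{j+1}}-\e^{-s^j}&=\e^{-P(u^j)}\ip{f(u^j)}{\zeta^j}+O(\|\zeta^j\|^2),\\
\e^{-P(u^{j+1})}-\e^{-P(u^j)}&=\e^{-P(u^j)}\ip{f(u^j)}{\zeta^j}+O(\|\zeta^j\|^2).
\end{align*}
We subtract and sum over $j$. Using $s^0=P(u^0)$ and the energy inequality, we obtain
\[
\big|\e^{-s^{n+1}}-\e^{-P(u^{n+1})}\big|\le C\sum_{j=0}^n\|\zeta^j\|^2\le C\tau(\cE^0-s^{n+1})\le C\tau .
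\]
Hence $|g_{n+1}^{-1}-1|\le C\tau$, with $C$ independent of $n$. If $C\tau_0\le1$, then $g_{n+1}\ge\frac12$, which closes the induction. The lemma follows, because $\frac12\le g_n\le G^*$ and $\cE^n-E_h(u^n)=\ln g_n$.
\end{proof}

\begin{lemma}\label{lem_sav}
Under the assumptions of Lemma \ref{lem_g}, the piecewise linear interpolant $v$ of $\{u^n\}$ in time satisfies $\|\cR_hv(t)\|_\infty\le C\tau$ for all $t>0$.
\end{lemma}

\begin{proof}
We first show that $u^n$, and $\hat u^n$ in the case of sESAV2, are bounded in $|\cdot|_4$ uniformly in $n$. They are bounded in $|\cdot|_0$ by the MBP. Suppose that they are bounded in $|\cdot|_k$ for some $k\le3$. Let $\vartheta=1$ for sESAV1 and $\vartheta=\frac12$ for sESAV2. Each scheme can be written as
\[
\frac{\zeta^n}\tau=(A_h-I)\big(\vartheta u^{n+1}+(1-\vartheta)u^n\big)+r^n ,
\]
where $r^n$ is the sum of $\vartheta u^{n+1}+(1-\vartheta)u^n$ and the terms of the scheme not containing $A_h$. By the induction hypothesis, $|r^n|_k\le C$. Put
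\[
X=\big(I-\vartheta\tau(A_h-I)\big)^{-1},\qquad Y=I+(1-\vartheta)\tau(A_h-I).
\]
These matrices commute with each other and with $D_i$. They have nonnegative entries and row sums at most one, where for sESAV2 we use \eqref{CFL} and $\tau\le1$. They are thus contractions in every norm $|\cdot|_k$. Moreover,
\[
u^n=(XY)^nu^0+\tau\sum_{j=1}^nX^jY^{j-1}r^{n-j},\qquad
X^j=\int_0^\infty\frac{\e^{-t}t^{j-1}}{(j-1)!}\,\e^{-\vartheta\tau t}S_h(\vartheta\tau t)\dd t .
\]
The weights $\e^{-t}t^{j-1}/(j-1)!$ sum to one over $j\ge1$. Hence \eqref{smoothing} gives
\[
|u^n|_{k+1}\le|u^0|_{k+1}+C\tau\int_0^\infty\e^{-\vartheta\tau t}\big(1+(\vartheta\tau t)^{-1/2}\big)\dd t\le C .
\]
The predictor solves $(c_n-A_h)\hat u^n=c_nu^n+g_nf(u^n)$ with $c_n=2/\tau+\kp g_n\ge2$, and $c_n(c_n-A_h)^{-1}$ is a contraction in $|\cdot|_{k+1}$. Therefore $|\hat u^n|_{k+1}\le C$ as well, and the induction is complete.

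The equations of the schemes now give $|\zeta^n|_2\le C\tau$, and $\|\hat\zeta^n\|_\infty\le C\tau$ for sESAV2. Together with Lemma \ref{lem_g} and \eqref{ghat}, this yields
\[
\|\zeta^n/\tau-A_hu^n-f(u^n)\|_\infty\le C\tau .
\]
On $(t_n,t_{n+1}]$ we have $v_t=\zeta^n/\tau$ and $|v-u^n|_2\le C\tau$, and the result follows.
\end{proof}

\subsection{Residual of the ETDRK schemes}

\begin{lemma}\label{lem_etd}
Let $p\ge1$ and $\tau\le1$. For the scheme \eqref{etd}, define $v(t_n+t)=w_p(t)$ for $0\le t\le\tau$ on each step. Then $\|\cR_hv(t)\|_\infty\le C\tau^p$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $N$ is bounded, the source terms $\Pi_jN(w_j)$ are bounded in $|\cdot|_0$, uniformly over all stages and steps. Suppose that they are bounded in $|\cdot|_k$ for some $k<2p$. Applying \eqref{duhamel} to $v$ on $[0,\infty)$ gives $|u^n|_{k+1}\le C$ for all $n$. Applying it again to \eqref{etd} bounds every stage, and hence every source term, in $|\cdot|_{k+1}$. By induction, $|u^n|_{2p}\le C$.

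Fix $n$, and let $y$ solve $y_t=A_hy+f(y)$ with $y(0)=u^n$. By Lemma \ref{lem_smooth}, $|y|_{2p}\le C$. Repeated differentiation of the equation gives $|\partial_t^iy|_{2p-2i}\le C$, and so $\|\partial_t^iN(y)\|_\infty\le C$, for $0\le i\le p$. Let $e_j=\max_{[0,\tau]}\|w_j-y\|_\infty$. The interpolation error bound and the Lipschitz continuity of $N$ yield
\[
\max_{[0,\tau]}\|\Pi_jN(w_j)-N(y)\|_\infty\le C(e_j+\tau^{j+1}),\qquad 0\le j\le p-1 .
\]
By Duhamel's formula, $e_{j+1}\le C\tau(e_j+\tau^{j+1})$. Since $e_0\le C\tau$, we get $e_j\le C\tau^{j+1}$ for $j\le p$. Finally,
\[
\cR_hv=\big(\Pi_{p-1}N(w_{p-1})-N(y)\big)+\big(N(y)-N(w_p)\big)=O(\tau^p). \qedhere
\]
\end{proof}

\subsection{Error estimates}

\begin{theorem}[Error estimates of sESAV and ETDRK]\label{thm_main}
Assume \eqref{bistable}, \eqref{Q} and \eqref{data}. Let $u^{n,a}$ be computed from $\uinit^a$ by sESAV1 (with $p=1$), by sESAV2 under \eqref{CFL} (with $p=2$), or by ETDRK$p$ with any $p\ge1$. There are constants $c_0,C>0$, independent of $\eps$, $\tau$, $h$, $a$ and $n$, such that the following statements hold whenever $\tau\le c_0$ and $h\le c_0\eps$, with
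\[
\rho=\tau^p+h^2/\eps^2 .
\]
\begin{enumerate}
\item[\rm(i)] The enclosure \eqref{intro} holds on $\Omega_h$ for all $a\in\R$ and $n\ge0$.
\item[\rm(ii)] If $a$ is random with density at most $\Lambda$, then
\[
\max_{\bx\in\Omega_h}\mathbb E\,|u^{n,a}(\bx)-u^a(t_n,\bx)|\le C(1+\Lambda t_n)\rho,\qquad n\ge0 .
\]
\item[\rm(iii)] For any $T,\delta>0$ and any $a$ outside the set $\cZ$ of Theorem \ref{thm_max}, which has measure at most $\delta$,
\[
\max_{t_n\le T}\|u^{n,a}-u^a(t_n)\|_\infty\le C\Big(1+T+\frac{T^2}{\delta\eps^d}\Big)\rho .
\]
\item[\rm(iv)] In the setting of Theorem \ref{thm_mc}, with $\eps\le\eps_0$ and $C$ depending also on $\psi$, the numerical solution starting from $Q(\psi/\eps)$ satisfies
\[
\sup_{n\ge0}\|u^n-u(t_n)\|_\infty\le C\eps^{-3}\rho .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_sav} and \ref{lem_etd}, there is a regular function $v$ with $v(t_n)=u^{n,a}$ which is a $C\rho$-approximation of $u^a$ on every interval $[0,T]$. For sESAV2 we use here that $\tau\le h^2/\eps^2$ by \eqref{CFL}. The function $v$ depends continuously on $a$. Choose $c_0\le\tau_0$ so that $C\rho\le\rho_0$, and apply Theorems \ref{thm_encl}, \ref{thm_mean}, \ref{thm_max} and \ref{thm_mc}.
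\end{proof}

\begin{remark}
For sESAV2, the rate $\tau^2+h^2$ agrees with that in \cite{JLQ}. In both cases it is obtained under a restriction of the form \eqref{CFL}, which makes the spatial term dominant. For sESAV1 and ETDRK$p$, no relation between $\tau$ and $h$ is needed.
\end{remark}

\begin{remark}\label{rmk_mod}
The sESAV schemes evaluate $f$ only on $J$. For ETDRK$p$, part (i) and the proof of Lemma \ref{lem_etd} show that all stages are bounded by $\beta+C(\rho+\tau)$. If $c_0$ is small, they never reach the region where $f$ was modified. Theorem \ref{thm_main} therefore holds for the schemes with the original nonlinearity, including the logarithmic one.
\end{remark}

\section{Examples on sharpness}\label{sec_ex}

In both examples we take $f(u)=u-u^3$.

\subsection{The linear growth is optimal}

Let $Q(\xi)=\tanh(\xi/\sqrt2)$ and $z=\psi(x_1)/\eps$, where $\psi$ is smooth and periodic, has a zero, and satisfies $|\psi'|=1$ near its zeros. With $h=0$, consider $v_\pm^a(t)=Q(z+a\pm\rho t/2)$ for $a\in[0,1]$ and $0\le t\le1/\rho$. Then
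\[
\cR_0v_\pm^a=\pm\frac\rho2Q'-Q''(|\psi'|^2-1)-\eps Q'\psi'' .
\]
The last two terms vanish near the zeros of $\psi$ and are $O(\e^{-c/\eps})$ elsewhere. Thus both $v_+^a$ and $v_-^a$ are $\rho$-approximations of $u^a$ when $\rho\ge C\e^{-c/\eps}$. At a zero of $\psi$ they differ by at least $Q'(3/2)\rho t$. If $a$ is uniformly distributed on $[0,1]$, one of the two families therefore has mean error at least $\frac12Q'(3/2)\rho t$ at that point. So the factor $t$ in Theorem \ref{thm_mean} cannot be improved.

\subsection{Exceptional data do occur}

Let $Q=\tanh$, $0<h\le\eps$ and $a=0$, and take
\[
z=\eta\sin^2(\pi x_1/h),\qquad \eta=\Big(\frac h{2\pi\eps}\Big)^{k_0}.
\]
Then \eqref{data} holds with $K=1$. The initial value vanishes on $\Omega_h$, so all the schemes above produce $u^n\equiv0$. The exact solution satisfies $0\le u\le1$, and hence $f(u)\ge0$. Since $\uinit\ge z/2$,
\[
u(1)\ge\frac12S_0(1)z\ge\frac\eta4\big(1-\e^{-4\pi^2\eps^2/h^2}\big)\ge\frac\eta8 .
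\]
We have $f(\xi)\ge\frac34\xi$ on $[0,\frac12]$. Comparison with the spatially constant solution therefore gives $u\ge\frac12$ for $t\ge1+\frac43\ln(4/\eta)$. The error thus reaches $\frac12$ in a time $O(1+\ln(\eps/h))$. Letting $h\to0$ with $\tau=h^2/(2d\eps^2)$, we see that no bound of the form $C(\eps)(1+T)^r\rho$ can hold uniformly over all data \eqref{data}, whatever the exponent $r$. In particular, the set $\cZ$ cannot be removed from Theorem \ref{thm_main}\,(iii).

\section{Conclusion}\label{sec_concl}

We have shown that the exponential constant in the error analysis of Allen--Cahn type equations is caused only by exceptional initial data. Every approximation with a small residual is enclosed by two exact solutions whose initial data separate linearly in time. This gives linear growth of the mean error, polynomial maximum-norm bounds outside a small set of shifts, and a uniform-in-time bound for mean convex interfaces. None of these results needs information about the singularities of the interface. They apply a priori to the sESAV schemes and to ETDRK schemes of every order, and a posteriori to any method whose residual can be bounded as in Definition \ref{def_approx}.

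Some questions remain open. We do not know whether the powers of $\eps$ and $T$ in Theorems \ref{thm_max} and \ref{thm_mc} are optimal. Initial data that oscillate on scales much finer than $\eps$, such as independent values on a very fine mesh, would need a separate treatment of the initial layer. Lemma \ref{lem_key} uses translation invariance, so general domains require a further argument. Finally, the method depends on the comparison principle, and a counterpart for the Cahn--Hilliard equation would need a different idea.

\end{document}
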